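\documentclass[11pt,oneside,leqno]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\subsection}{\refstepcounter{subsection}%
\par\bigskip\noindent\textbf{\upshape\thesubsection. }}
\renewcommand{\subsubsection}{\refstepcounter{subsubsection}%
\par\medskip\noindent\textbf{\upshape\thesubsubsection. }}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\ft}{\mathfrak t}

\title{A short proof of the oscillation theorems for the Sturm--Liouville
problem with singular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{flushleft}
\normalsize UDC~517.984
\end{flushleft}
\begin{abstract}
We give a short proof of Vladimirov's theorem on the number and the
interlacing of zeros of eigenfunctions of the equation
\[
	-(py')'+(q-\lambda r)y=0
\]
with separated self-adjoint boundary conditions. Here
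\(p,1/p\in L_\infty[0,1]\), \(p>0\), the coefficients \(q\) and \(r\) are real
distributions from \(W_2^{-1}[0,1]\), and the quadratic form of the problem is
positive for some real \(\lambda\). The weight \(r\) may change sign. Both the
zero count and the interlacing are read off from Jacobi's identity, in which
the multiplier is allowed to jump at the zeros of the eigenfunction. No
deformation in a parameter is needed.
\end{abstract}
\maketitle\markboth{}{}

\section{Introduction}\label{s:intro}

\subsection
Let \(p\in L_\infty[0,1]\) have a positive essential lower bound. Let \(q\)
and \(r\) be real elements of \(W_2^{-1}[0,1]\), the space of bounded linear
functionals \(w\mapsto\langle g,w\rangle\) on \(W_2^1[0,1]\). For a unitary
matrix \(U=\operatorname{diag}(U_{11},U_{22})\), consider the problem
\begin{equation}\label{eq:problem}
	-(py')'+(q-\lambda r)y=0,\qquad (U-1)y^\vee+i(U+1)y^\wedge=0.
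\end{equation}
Here \(y^\wedge=(y(0),y(1))^{\mathsf T}\) and
\(y^\vee=(y^{[1]}(0),-y^{[1]}(1))^{\mathsf T}\), where \(y^{[1]}\) stands for
\(py'\) when the coefficients are smooth.

We give \eqref{eq:problem} the same meaning as in \cite{V1}. Let \(\HH\)
consist of those \(u\in W_2^1[0,1]\) that satisfy \(u(0)=0\) if \(U_{11}=1\),
and \(u(1)=0\) if \(U_{22}=1\). Its inner product \((\cdot,\cdot)\) and norm
\(\|\cdot\|\) are those of \(W_2^1[0,1]\). Put
\(V_k=-\cot(\frac12\arg U_{kk})\) if \(U_{kk}\ne1\), and \(V_k=0\) otherwise.
We absorb the boundary terms into the distribution
\(g_\lambda=q-\lambda r+V_1\delta_0+V_2\delta_1\) and define bounded operators
\(A(\lambda)\) in \(\HH\) by
\begin{equation}\label{eq:form}
	(A(\lambda)u,v)=\ft_\lambda[u,v]
	=\int_0^1 pu'\overline{v'}\,dx+\langle g_\lambda,u\overline v\rangle,
	\qquad u,v\in\HH.
\end{equation}
(In \cite{V1} this operator is denoted by \(I^+T(\lambda)\).) The spectrum and
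the eigenfunctions of \eqref{eq:problem} are by definition those of the linear
pencil \(A\). We write \(\ft_\lambda[u]=\ft_\lambda[u,u]\) and call
\(A(\lambda)\) \emph{positive} if \(\ft_\lambda[u]>0\) for all \(u\ne0\).

\subsection
Suppose that \(A(\xi)\) is positive for some real \(\xi\). Vladimirov
\cite{V1} (see also \cite{V3}) proved that the eigenvalues are then simple,
that the \(n\)-th eigenfunction on either side of \(\xi\) has exactly \(n-1\)
interior zeros, all of them sign changes, and that the zeros of consecutive
eigenfunctions interlace. Our purpose is to give a simpler proof of this
theorem under the same hypotheses.

The only earlier proof known to us in this generality is Vladimirov's. It
restricts the form to a variable interval \([0,x]\), proves a continuity
theorem for eigenvalues of strongly continuous operator families, estimates
the form as \(x\to0\), and follows the eigenvalue curves through zero, first
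in \(x\) and then in \(\lambda\). A non-Dirichlet condition at \(1\) needs an
additional argument, and interlacing needs conjugate points from both ends.
Narrower classes of singular problems are treated in \cite{PZS} (measure
coefficients), \cite{SB} (\(p=r=1\)) and \cite{HH} (distributional potentials,
by a Pr\"ufer angle).

In the proof below the interval is fixed and the zeros of each eigenfunction
are counted at its own eigenvalue. All the steps just listed are replaced by
the identity \eqref{eq:jacobi}, a count of dimensions, and the diagonalization
of one compact operator. There is no Pr\"ufer angle, no smoothing of the
coefficients and no induction on \(n\).

The ingredients have a long history. For solutions without zeros,
\eqref{eq:jacobi} is the Jacobi--Picone identity, or ground state
representation; see \cite{LSV} for its weak form. With the present
coefficients it occurs in \cite[\S\,2]{V2}, for a positive solution whose
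existence is derived there from \cite{V1}. Ghatasheh and Weikard \cite{GW} use
it to prove Leighton's comparison theorem for distributional potentials, and
statement \ref{st:nonneg} is a version of their Lemmas 2.1 and 2.2. Cutting an
eigenfunction into nodal pieces is Courant's device
\cite[Ch.~VI, \S\,6]{CH}. Closest to our zero count is the argument of
Berkolaiko, Cox and Marzuola \cite[\S\,3]{BCM} for \(-d^2/dx^2+q\). They place
\(\delta\)-potentials at the zeros of an eigenfunction and follow the spectrum
as the coupling constant grows from \(0\) to \(\infty\). We too impose
Dirichlet conditions at these zeros, but do not need the spectral flow.
Finally, the first order system in item \ref{it:local}, which goes back to
\cite{SS}, and the reduction to a compact operator in item \ref{it:spectrum}
are standard, and both are also used in \cite{V1}. We include their proofs, so
that no result of \cite{V1} is assumed.

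\subsection\label{it:facts}
The \emph{index of inertia} \(\ind\ft\) of a Hermitian form on \(\HH\) is the
supremum of the dimensions of finite-dimensional subspaces on which \(\ft\) is
negative definite. This agrees with the definition in \cite{V1}, since on such
subspaces negativity is automatically uniform.

We use the Fredholm alternative, the existence of an orthonormal eigenbasis
for a compact self-adjoint operator \cite{RN}, and the following textbook
facts.

\smallskip
(a) An absolutely continuous solution of a linear system \(Y'=MY\) with
\(M\in L_1[0,1]\) that vanishes at one point of \([0,1]\) vanishes
identically \cite[\S\,16]{Na}.

(b) The space \(W_2^1[0,1]\) is an algebra and is compactly embedded in
\(C[0,1]\). For real \(u\in W_2^1[0,1]\), the function \(u_+=\max(u,0)\) lies in
\(W_2^1[0,1]\) and has derivative \(u'\chi_{\{u>0\}}\), and \(u'=0\) almost
everywhere on \(\{u=0\}\) \cite[\S\,7.4]{GT}.

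(c) Since \(w\mapsto(w',w(1))\) is an isomorphism of \(W_2^1[0,1]\) onto
\(L_2[0,1]\oplus\mathbb C\), each real \(g\in W_2^{-1}[0,1]\) can be written as
\begin{equation}\label{eq:rep}
	\langle g,w\rangle=\gamma w(1)-\int_0^1\omega w'\,dx
\end{equation}
with \(\gamma\in\mathbb R\) and a real \(\omega\in L_2[0,1]\).

\subsection
Section \ref{s:nodal} shows that the number of interior zeros of an
eigenfunction equals the index of inertia of the corresponding form. No
positivity hypothesis is needed there. Section \ref{s:osc} derives the
oscillation theorems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Nodal intervals and the index of inertia}\label{s:nodal}

\subsection\label{it:local}
Throughout this section \(\lambda\) is a real eigenvalue of
\eqref{eq:problem}. Differential equations enter the proof only through the
following statement.

\subsubsection\label{st:local}
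{\itshape The space \(\ker A(\lambda)\) is spanned by one real function \(y\).
This function has finitely many zeros and changes sign at each zero in
\((0,1)\). It vanishes at an endpoint of \([0,1]\) only if all functions in
\(\HH\) do.
}

\begin{proof}
Write \(g_\lambda\) in the form \eqref{eq:rep}. For a nonzero
\(y\in\ker A(\lambda)\) put \(z=py'-\omega y\). Then for all \(v\in\HH\)
\[
	0=\ft_\lambda[y,v]
	=\int_0^1\bigl(z\overline{v'}-\omega y'\overline v\bigr)\,dx
	+\gamma y(1)\overline{v(1)}.
\]
Taking \(v\in C_0^\infty(0,1)\), we see that \(z\) is absolutely continuous on
\([0,1]\) with \(z'=-\omega y'\). Integration by parts for general \(v\) now
gives
\begin{equation}\label{eq:bc}
	z(0)=0\ \text{ if }U_{11}\ne1,\qquad
	z(1)=-\gamma y(1)\ \text{ if }U_{22}\ne1.
\end{equation}
The pair \((y,z)\) solves the system
\[
	y'=(\omega y+z)/p,\qquad z'=-\omega(\omega y+z)/p,
\]
whose coefficients are integrable. By \ref{it:facts}(a), the functions \(y\)
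and \(z\) have no common zero. Together with \eqref{eq:bc}, this proves the
claim about the endpoints. It also shows that the linear functional \(z(0)\)
(if \(U_{11}=1\)) or \(y(0)\) (if \(U_{11}\ne1\)) is injective on
\(\ker A(\lambda)\). So the kernel is one-dimensional. As it is invariant
under complex conjugation, we may take \(y\) real.

Put \(E(x)=\exp\bigl(-\int_0^x\omega/p\bigr)\), so that \((Ey)'=Ez/p\). Near a
zero of \(y\) the continuous function \(z\) does not vanish, and hence \(Ey\)
is strictly monotone there. Thus the zeros of \(y\) in \([0,1]\) are isolated,
hence finite in number, and the interior ones are sign changes.
\end{proof}

\subsection
Fix such a function \(y\), and let \(x_1<\dots<x_N\), \(N\geqslant0\), be its
zeros in \((0,1)\). They divide \((0,1)\) into \(N+1\) open \emph{nodal
intervals}.

\subsubsection\label{st:jacobi}
{\itshape Let \(f\) be of class \(W_2^1\) on each nodal interval, with
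arbitrary jumps at \(x_1,\dots,x_N\). Then \(fy\in\HH\) and
\begin{equation}\label{eq:jacobi}
	\ft_\lambda[fy]=\int_0^1 p\,y^2|f'|^2\,dx,
\end{equation}
where \(f'\) is taken on each nodal interval separately. In particular,
\(\ft_\lambda[fy]=0\) if \(f\) is constant on each nodal interval.
}

\begin{proof}
The functions \(u=fy\) and \(v=|f|^2y\) are piecewise of class \(W_2^1\) and
tend to zero at every zero of \(y\). Hence they belong to \(\HH\). Since
\(|u|^2=yv\), the terms containing \(g_\lambda\) cancel in the difference
\[
	\ft_\lambda[u]-\ft_\lambda[y,v]=\int_0^1p\,\bigl(|u'|^2-y'v'\bigr)\,dx
	=\int_0^1p\,y^2|f'|^2\,dx.
\]
It remains to note that \(\ft_\lambda[y,v]=0\).
\end{proof}

\subsubsection\label{st:nonneg}
{\itshape If \(u\in\HH\) vanishes at \(x_1,\dots,x_N\), then
\(\ft_\lambda[u]\geqslant0\).
}

\begin{proof}
Since \(\ft_\lambda[u]=\ft_\lambda[\operatorname{Re}u]+
\ft_\lambda[\operatorname{Im}u]\), we may assume that \(u\) is real. By
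\ref{st:local}, it vanishes at all zeros of \(y\) in \([0,1]\). For
\(\varepsilon>0\) the function
\(u_\varepsilon=(u-\varepsilon)_+-(-u-\varepsilon)_+\) therefore vanishes near
these zeros. So \eqref{eq:jacobi} applies to \(f=u_\varepsilon/y\) and gives
\(\ft_\lambda[u_\varepsilon]\geqslant0\). By \ref{it:facts}(b), we have
\(u_\varepsilon'=u'\chi_{\{|u|>\varepsilon\}}\to u'\) in \(L_2[0,1]\) as
\(\varepsilon\to0\). Hence \(u_\varepsilon\to u\) in \(\HH\), and
\(\ft_\lambda[u]\geqslant0\).
\end{proof}

\subsection
The last two statements bound the index from opposite sides.

\subsubsection\label{st:index}
{\itshape The number \(N\) of zeros of \(y\) in \((0,1)\) equals
\(\ind\ft_\lambda\).
}

\begin{proof}
Every subspace of dimension greater than \(N\) contains a nonzero function
vanishing at \(x_1,\dots,x_N\). So \(\ind\ft_\lambda\leqslant N\) by
\ref{st:nonneg}.

Conversely, let \(\mathfrak N\) be the \(N\)-dimensional space of products
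\(fy\), where \(f\) is constant on each nodal interval and zero on the last
one. Write \(A=A(\lambda)\) and \(\tau=1/\|A\|\). A nonzero
\(u\in\mathfrak N\) is not a multiple of \(y\), so \(Au\ne0\) by
\ref{st:local}, while \(\ft_\lambda[u]=0\) by \ref{st:jacobi}. Therefore
\[
	\ft_\lambda[u-\tau Au]=-2\tau\|Au\|^2+\tau^2\,\ft_\lambda[Au]
	\leqslant-\tau\|Au\|^2<0.
\]
Thus \(1-\tau A\) maps \(\mathfrak N\) injectively onto a subspace on which
\(\ft_\lambda\) is negative definite, and \(\ind\ft_\lambda\geqslant N\).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Oscillation theorems}\label{s:osc}

\subsection\label{it:spectrum}
For every real \(g\in W_2^{-1}[0,1]\), the operator in \(\HH\) with the form
\(\langle g,u\overline v\rangle\) is compact. Indeed, by \eqref{eq:rep} it
differs from \(-B-B^*\) by an operator of rank at most one, where
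\((Bu,v)=\int_0^1\omega u\overline{v'}\,dx\). The operator \(B\) is compact by
\ref{it:facts}(b), because \(\|Bu\|\leqslant\|\omega\|_{L_2}\max|u|\).

Let \(R\) be the operator with the form \(\langle r,u\overline v\rangle\), and
let \(P\) be the uniformly positive operator with the form
\(\int_0^1(pu'\overline{v'}+u\overline v)\,dx\). By the above, \(R\) and all
the differences \(A(\lambda)-P\) are compact.

\subsubsection\label{st:spectrum}
{\itshape Let \(A(\xi)\) be positive for some \(\xi\in\mathbb R\). Then the
spectrum of \eqref{eq:problem} consists of simple real eigenvalues
\[
	\dots<\lambda_{-2}<\lambda_{-1}<\xi<\lambda_1<\lambda_2<\dots
\]
without finite accumulation points; on either side of \(\xi\) the sequence may
be finite or empty. For each of these eigenvalues,
\(\ind\ft_{\lambda_n}=|n|-1\).
}

\begin{proof}
The operator \(A(\xi)\) is an injective compact perturbation of \(P\). By the
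Fredholm alternative it is boundedly invertible, and so it is uniformly
positive. Thus \(\ft_\xi\) is an equivalent inner product on \(\HH\). With
respect to it, \(K=A(\xi)^{-1}R\) is compact and self-adjoint, and has an
orthonormal eigenbasis: \(Ke_j=\kappa_je_j\), where \(\kappa_j\in\mathbb R\)
and \(\kappa_j\to0\). Since
\[
	A(\lambda)=A(\xi)\bigl(1-(\lambda-\xi)K\bigr),
\]
the spectrum of the pencil consists of the eigenvalues \(\xi+1/\kappa_j\) with
\(\kappa_j\ne0\), and there are no associated vectors. By \ref{st:local},
these eigenvalues are simple. For real \(\lambda\),
\[
	\ft_\lambda\Bigl[\sum_jc_je_j\Bigr]
	=\sum_j\bigl(1-(\lambda-\xi)\kappa_j\bigr)|c_j|^2.
\]
The index of this diagonal form is the number of its negative coefficients,
that is, the number of eigenvalues strictly between \(\xi\) and \(\lambda\).
For \(\lambda=\lambda_n\) this number is \(|n|-1\).
\end{proof}

\subsection
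Let \(y_n\) denote a real eigenfunction belonging to \(\lambda_n\). Statements
\ref{st:local}, \ref{st:index} and \ref{st:spectrum} together give the zero
count.

\subsubsection\label{st:count}
{\itshape Let \(A(\xi)\) be positive for some \(\xi\in\mathbb R\). Then
\(y_n\) has exactly \(|n|-1\) zeros in \((0,1)\) and changes sign at each of
them.
}

\bigskip
Interlacing follows from the same identity \eqref{eq:jacobi}.

\subsubsection\label{st:interlace}
{\itshape Let \(A(\xi)\) be positive for some \(\xi\in\mathbb R\), and let
\(\lambda_n\) and \(\lambda_m\) be eigenvalues with \(m=n+\sign n\). Then each
nodal interval of \(y_n\), including those adjacent to \(0\) and \(1\),
contains exactly one zero of \(y_m\).
}

\begin{proof}
Let \(\Delta\) be a nodal interval of \(y_n\), and put \(u=\chi_\Delta y_n\).
The affine function \(\lambda\mapsto\ft_\lambda[u]\) is positive at \(\xi\)
and, by \ref{st:jacobi}, vanishes at \(\lambda_n\). Hence it is negative at
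\(\lambda_m\). By \ref{st:nonneg} applied to \(y_m\), the function \(u\)
cannot vanish at all interior zeros of \(y_m\), so one of them lies in
\(\Delta\). By \ref{st:count} there are \(|n|\) such intervals and \(|n|\)
such zeros. Each interval therefore contains exactly one.
\end{proof}

\subsection
It remains to check that the positivity hypothesis holds automatically in the
definite case.

\subsubsection\label{st:definite}
{\itshape Let \(r\) be nonnegative with support \([0,1]\). Then there is a
\(\xi<0\) such that \(A(\lambda)\) is positive for all
\(\lambda\leqslant\xi\).
}

\begin{proof}
Here \(r\) is a positive measure of full support, so \((Ru,u)>0\) for
\(u\ne0\). Hence \(A(\lambda)\) decreases in \(\lambda\), and it suffices to
find one \(k\in\mathbb N\) for which \(A(-k)\) is positive. If there is none,
choose unit vectors \(u_k\) with
\[
	\ft_0[u_k]+k\,(Ru_k,u_k)\leqslant0,
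\]
and pass to a subsequence converging weakly to some \(u\). As \(\ft_0\) is
bounded and \(R\) is compact, \((Ru,u)=\lim(Ru_k,u_k)=0\). So \(u=0\).
Compactness of \(A(0)-P\) now gives
\(0\geqslant\ft_0[u_k]=(Pu_k,u_k)+o(1)\), which contradicts the uniform
positivity of \(P\).
\end{proof}

Thus statements \ref{st:spectrum}, \ref{st:count} and \ref{st:interlace} hold
for such weights with no further assumption on \(q\) or \(U\).

\end{document}
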